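\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{enumerate}

\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sub}{\subseteq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Gardens of Eden are undecidable\\ in algebraically grid-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kari showed that no algorithm decides whether a cellular automaton on the square grid is surjective. Over a virtually free group, such an algorithm does exist. Locating the border between these two behaviours is the counterpart, for surjectivity, of the Ballier--Stein conjecture on the domino problem.

Kari's proof relies on the rectangles of the grid. We show that a single cycle can take their place, provided that it is an $\mathbb{F}_2$-sum of short cycles and has a long undistorted stretch. This determines the border among all finitely presented groups:

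Surjectivity of cellular automata $A^\Gamma \to B^\Gamma$ over a finitely presented group~$\Gamma$ is decidable if and only if~$\Gamma$ is virtually free, and the same holds for pre-injectivity. For non-amenable~$\Gamma$, both statements remain true under the restriction $A = B$.
\end{abstract}

\section{Introduction}

In the square grid~$\Z^2$, local rules can force a finite patch of tiles on a blank background to be a rectangle, and they can force this rectangle to record a halting run of a Turing machine. Grids are also present in many other groups: the Cayley graph of any finitely generated group that is not virtually free has infinite tree-width~\cite{KL}, and so contains subdivisions of all walls. It is not clear, however, how local rules could recognise one. The subdivided edges may be arbitrarily long, and two of them that ought to meet can end at different vertices without any visible defect.

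We therefore do without the grid and keep only its perimeter. Local rules can force a finite collection of arrows to close up into cycles. If these are $\mathbb{F}_2$-sums of short cycles, then conditions checked on the short cycles impose a global condition on the long ones. We will see that this global condition is already undecidable.

Throughout, $\Gamma$ is a group with a finite symmetric generating set~$S \not\ni 1$. Its Cayley graph~$G$ has the edges $\{v, vs\}$ for $v \in \Gamma$ and $s \in S$. We write~$d$ for the distance in~$G$ and $N_r(v)$ for the set of vertices at distance at most~$r$ from~$v$. The group is \emph{almost finitely presented} if, for some~$p$, every cycle of~$G$ is an $\mathbb{F}_2$-sum of cycles of length at most~$p$. Every finitely presented group has this property.

For finite sets~$A$ and~$B$, a \emph{cellular automaton} over~$\Gamma$ is a map $\tau \colon A^\Gamma \to B^\Gamma$ of the form
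\[
\tau(x)(v) = \mu\bigl( x(vt_1), \dots, x(vt_m) \bigr),
\]
where $t_1, \dots, t_m \in \Gamma$ and $\mu \colon A^m \to B$. It is given to an algorithm as the table of~$\mu$ together with words in~$S$ for the~$t_i$. A configuration outside the image of~$\tau$ is a \emph{Garden of Eden}. The automaton is \emph{pre-injective} if $\tau(x) \neq \tau(x')$ whenever $x$ and~$x'$ differ on a finite non-empty set. When $A = B$, surjectivity and pre-injectivity are equivalent over amenable groups~\cite{CMS} and over no others~\cite{Bar19}, so in general there are two decision problems to consider.

\begin{theorem} \label{main}
Let~$\Gamma$ be an almost finitely presented group which is not virtually free. Then neither surjectivity nor pre-injectivity is decidable for cellular automata $A^\Gamma \to B^\Gamma$. If~$\Gamma$ is not amenable, both remain undecidable for automata with $A = B$.
\end{theorem}

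Both problems are decidable over virtually free groups, so Theorem~\ref{main} yields a dichotomy, which we state as Corollary~\ref{dichotomy}. The question of which groups fall on which side has its origin in the following result.

\begin{theorem}[Kari~\cite{Kari}] \label{kari}
Surjectivity is undecidable for cellular automata $A^{\Z^2} \to A^{\Z^2}$.
\end{theorem}

Kari proved the same for injectivity, and Margenstern~\cite{Mar} carried that result over to the hyperbolic plane. For the domino problem, Ballier and Stein~\cite{BS} conjectured that decidability characterises the virtually free groups; Bartholdi~\cite{Bar23} confirmed this among hyperbolic groups. Theyssier~\cite{The} obtained such a characterisation for the much more general problem of checking first-order properties of the orbits of a cellular automaton. The closest work to ours is that of Barbieri and Bitar~\cite{BB}. They prove that certain problems on cellular automata and tilings are undecidable over groups which have undecidable domino problem and admit a strongly space-filling directed tileset.

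Theorem~\ref{main} needs neither of these hypotheses. It applies with $A = B$ to all hyperbolic groups that are not virtually free and to all infinite finitely presented groups with property~(T), for example. To our knowledge, undecidability of surjectivity was not known for either class. Since~$\Z^2$ is amenable, Theorem~\ref{main} recovers Theorem~\ref{kari} only with different alphabets.

Our approach comes from a paper of Wei\ss{}auer~\cite{W}, who showed that a long undistorted cycle which is an $\mathbb{F}_2$-sum of short cycles can replace a grid as a witness for large tree-width. Lemma~\ref{parity} below is a non-commutative version of his parity argument, which in turn builds on~\cite{HW}. Recording a group-valued function by its increments along edges goes back at least to Conway and Lagarias~\cite{CL}, and Cohen~\cite{Coh} used it to build subshifts of finite type on finitely presented groups. The device of letting a fixed layer of tiles control a linear automaton is Kari's~\cite{Kari}.

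\section{Proof of Theorem~\ref{main}}

Non-amenability enters only through the following lemma, which lets us shrink an alphabet. The construction is due to Bartholdi~\cite{Bar19}. We repeat it because we need an arbitrary ratio~$k$ between the dimensions.

\begin{lemma}[cf.~\cite{Bar19}] \label{compress}
Let~$\Gamma$ be non-amenable and~$k$ a positive integer. Then there are a finite field~$K$, a positive integer~$n$ and a $K$-linear pre-injective cellular automaton $E \colon (K^{kn})^\Gamma \to (K^n)^\Gamma$.
\end{lemma}

\begin{proof}
By F\o{}lner's criterion, some finite $U \sub \Gamma$ satisfies $|XU| \geq 2|X|$ for all finite $X \sub \Gamma$. Choose~$j$ with $2^j \geq k(1 + j \ln |U|)$, let~$Q$ be the set of products of~$j$ elements of~$U$, and let $q := |Q| \leq |U|^j$.

Let~$Y$ be the set of pairs $y = (\pi, O)$, where~$\pi$ is a permutation of~$Q$ and $O = O_y$ is an orbit of~$\pi$. A random permutation of~$Q$ has $1 + \frac12 + \dots + \frac1q$ orbits on average, so $n := |Y|$ satisfies $kn \leq 2^j q!$. If $s \in I \sub Q$, then exactly $q!/|I|$ elements $y \in Y$ have $O_y \cap I = \{s\}$. Indeed, they correspond to the permutations whose first-return map on~$I$ fixes~$s$, and the first-return map of a uniformly random permutation is uniformly random.

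For~$K$ large enough, a Vandermonde matrix provides linear forms $\lambda_{s,y}$ on~$K^{kn}$, indexed by $Q \times Y$, any~$kn$ of which are linearly independent. Identify~$K^n$ with~$K^Y$ and put
\[
(Ex)(v)_y := \sum_{s \in O_y} \lambda_{s,y}\bigl( x(vs^{-1}) \bigr).
\]
Suppose that $Ex = 0$ for some~$x$ with finite non-empty support~$X$. For $v \in XQ$, let $I(v) := \{ s \in Q \colon vs^{-1} \in X \}$. The number of triples $(v,s,y)$ with $v \in XQ$ and $O_y \cap I(v) = \{s\}$ is
\[
q!\, |XQ| \geq 2^j q!\, |X| \geq kn |X| .
\]
For each of them, $\lambda_{s,y}$ vanishes on~$x(u)$, where $u := vs^{-1} \in X$. The triple is determined by $(u,s,y)$, so for some $u \in X$ at least~$kn$ of the forms vanish on~$x(u)$. Hence $x(u) = 0$, a contradiction.
\end{proof}

We derive Theorem~\ref{main} from a statement about tilings. A \emph{tiling system of radius~$p$} consists of a finite alphabet~$A$, a \emph{blank} symbol in~$A$, and a set of allowed patterns in~$A^{N_p(1)}$ which includes the all-blank pattern. A configuration $c \in A^\Gamma$ is \emph{correct at~$v$} if the pattern $t \mapsto c(vt)$ is allowed. An \emph{island} is a configuration which is correct everywhere and whose set of non-blank vertices is finite and non-empty.

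\begin{theorem} \label{islands}
Suppose that~$\Gamma$ is not virtually free and that every cycle of~$G$ is an $\mathbb{F}_2$-sum of cycles of length at most~$p$, where $p \geq 1$. Then it is undecidable whether a given tiling system of radius~$p$ has an island.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{islands}]
Fix~$p$ as in Theorem~\ref{islands} and let $T := N_{2p}(1)$. If~$\Gamma$ is not amenable, apply Lemma~\ref{compress} with $k = |T|$ and let $V := V' := K^n$. Otherwise, let $V := K := \mathbb{F}_2$ and $V' := V^T$, and let~$E$ be the identity. In both cases, $E \colon (V^T)^\Gamma \to (V')^\Gamma$ is a linear pre-injective cellular automaton.

Let a tiling system of radius~$p$ with alphabet~$A$ be given, and let $c \in A^\Gamma$. Call a vertex~$u$ \emph{sound} if it is non-blank and~$c$ is correct at every vertex of~$N_p(u)$. Define a linear map $L_c \colon V^\Gamma \to (V^T)^\Gamma$ by
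\[
(L_c x)(u)_t :=
\begin{cases}
x(u) & \text{if $u$ is not sound,} \\
x(u) - x(ut) & \text{if $u$ is sound and $ut$ is non-blank,} \\
0 & \text{otherwise,}
\end{cases}
\]
and let $M_c := E \circ L_c$. We claim that an island exists if and only if
\begin{equation} \label{kernel} \tag{$*$}
M_c x = 0 \text{ for some $c \in A^\Gamma$ and some finitely supported $x \neq 0$.}
\end{equation}
If~$x$ has finite support, then so does~$L_c x$. For such~$x$, the equation $M_c x = 0$ is therefore equivalent to $L_c x = 0$.

Suppose that~$c$ is an island, so that the sound vertices are precisely the non-blank ones. Let~$x$ be a non-zero constant on these vertices and zero elsewhere. Then $L_c x = 0$.

Conversely, suppose that $L_c x = 0$ and that the support~$X$ of~$x$ is finite and non-empty. Then every vertex of~$X$ is sound, and every non-blank vertex at distance at most~$2p$ from~$X$ belongs to~$X$. Let~$c'$ agree with~$c$ on~$X$ and be blank elsewhere, and let $v \in \Gamma$. If $N_p(v)$ meets~$X$, then~$c$ is correct at~$v$ and~$c'$ agrees with~$c$ on~$N_p(v)$. If not, then~$c'$ is blank on~$N_p(v)$. Thus~$c'$ is an island, which proves the claim.

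Now view~$M_c$ as a block matrix with rows and columns indexed by~$\Gamma$. For some constant~$\rho$, its block at $(u,v)$ vanishes unless $d(u,v) \leq \rho$, and is determined by $u^{-1}v$ and the pattern of~$c$ on~$N_\rho(u)$. Hence both
\[
\sigma(c,x) := (c, M_c x) \qquad \text{and} \qquad \tau(c,y) := (c, M_c^{\top} y)
\]
are cellular automata. The first maps $(A \times V)^\Gamma$ to $(A \times V')^\Gamma$, the second goes in the opposite direction, and the two alphabets coincide if~$\Gamma$ is not amenable. As~$p$, $E$ and~$\rho$ do not depend on the tiling system, $\sigma$ and~$\tau$ can be computed from it using a fixed finite part of the multiplication table of~$\Gamma$.

By linearity, $\sigma$ fails to be pre-injective precisely when~\eqref{kernel} holds. The automaton~$\tau$ fails to be surjective precisely when some~$M_c^\top$ does. The image of~$M_c^\top$ is compact, so this happens if and only if, for some finite $X \sub \Gamma$, the projection of that image to~$V^X$ is a proper subspace. Equivalently, some finitely supported $x \neq 0$ satisfies
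\[
0 = \langle x, M_c^\top y \rangle = \langle M_c x, y \rangle \qquad \text{for all } y \in (V')^\Gamma ,
\]
and this is again~\eqref{kernel}. An algorithm for either pre-injectivity or surjectivity would therefore contradict Theorem~\ref{islands}.
\end{proof}

It remains to prove Theorem~\ref{islands}. Let~$F$ denote the free group of rank two and~$|g|$ the length of the reduced word for $g \in F$. We reduce from the following problem.

\begin{theorem}[Bell and Potapov~\cite{BP}] \label{icp}
It is undecidable, given a finite set $W \sub F \times F$, whether there are $n \geq 1$ and $w_1, \dots, w_n \in W$ with $w_1 \cdots w_n = 1$.
\end{theorem}

An island will spell out such a product along a cycle of~$G$. We need one lemma to show that local rules can force the product to be trivial, and another to show that every trivial product can be accommodated.

A \emph{labelling} of a graph by a group assigns an element $\omega(u,v)$ to every ordered pair of adjacent vertices so that $\omega(v,u) = \omega(u,v)^{-1}$. It is \emph{balanced} on a cycle if the product of the labels around that cycle is~$1$. This does not depend on the starting point or the direction.

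\begin{lemma} \label{parity}
Let~$\D$ be a set of cycles of~$G$ such that every cycle of~$G$ is an $\mathbb{F}_2$-sum of members of~$\D$. Let~$\omega$ be a labelling of~$G$ by a free group which is balanced on every $D \in \D$. Then there is a map~$\varphi$ from~$V(G)$ to that group with $\omega(u,v) = \varphi(u)^{-1} \varphi(v)$ for every edge~$uv$.
\end{lemma}

\begin{proof}
Fix a rooted spanning tree of~$G$ and let~$\varphi(v)$ be the product of the labels along the tree path from the root to~$v$. The labelling
\[
\omega'(u,v) := \varphi(u)\, \omega(u,v)\, \varphi(v)^{-1}
\]
is trivial on the edges of the tree and balanced on every $D \in \D$. We have to show that the subgroup~$H$ generated by its values is trivial.

Suppose it is not. By the Nielsen--Schreier theorem~$H$ is free, so there is a surjective homomorphism~$\pi$ from~$H$ to the additive group of~$\mathbb{F}_2$. Call an edge~$uv$ \emph{odd} if $\pi(\omega'(u,v)) \neq 0$; this condition is symmetric in~$u$ and~$v$. Each $D \in \D$ has an even number of odd edges. This property passes to $\mathbb{F}_2$-sums, so every cycle of~$G$ has it. But~$\pi$ is surjective, so some edge is odd. No edge of the tree is odd, so the fundamental cycle of this edge has exactly one odd edge, a contradiction.
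\end{proof}

Since an alphabet is finite, the labels that we write along a cycle must extend to the rest of~$G$ with a bound on their lengths that does not depend on~$n$. This requires the relevant part of the cycle to be undistorted. We find such a part using Manning's bottleneck criterion~\cite{Man}, in the following form. A connected graph is quasi-isometric to a tree if there is an~$r$ such that, for every shortest path~$P$ and every vertex~$v$ of~$P$, all paths between the ends of~$P$ meet~$N_r(v)$. Recall also that a finitely generated group which is quasi-isometric to a tree is virtually free, see~\cite{DK}.

\begin{lemma} \label{extend}
Suppose that~$\Gamma$ is not virtually free and let $n, b \geq 1$ be integers. Then~$G$ has a cycle~$C$ with a subpath $v_0 \dots v_n$ for which the following holds. Whenever $a_0, \dots, a_n \in F$ satisfy $a_0 = a_n = 1$ and $|a_{i-1}^{-1} a_i| \leq b$ for $1 \leq i \leq n$, there is a map $\varphi \colon \Gamma \to F$ such that
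\begin{enumerate}[\rm (i)]
\item $\varphi(v_i) = a_i$ for $0 \leq i \leq n$, and $\varphi(v) = 1$ for every other vertex~$v$ of~$C$,
\item $\varphi(v) = 1$ whenever $d(v_0, v) \geq 2n$,
\item $|\varphi(u)^{-1} \varphi(v)| \leq 2b$ for every edge~$uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r := 2n$. As~$G$ is not quasi-isometric to a tree, there are a shortest path~$P$, a vertex~$v_0$ of~$P$ and a path~$P'$ between the ends of~$P$ which avoids~$N_r(v_0)$. The vertices of~$P$ in~$N_r(v_0)$ form a subpath $v_{-r} \dots v_r$, whose removal splits~$P$ into two non-empty parts. Take a minimal subpath of~$P'$ joining these parts, and close it up along~$P$ to a cycle~$C$. Then~$C$ contains the path $v_{-r} \dots v_r$ and has no other vertex in~$N_r(v_0)$.

For $g \in F$ and an integer $m \geq 0$, let~$g|_m$ be the prefix of length $\min(m, |g|)$ of the reduced word for~$g$. The map $g \mapsto g|_m$ is the nearest-point projection onto a ball in the Cayley tree of~$F$, so it does not increase distances. Consequently
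\begin{equation} \label{prefix}
\bigl| (g|_m)^{-1} (g'|_{m'}) \bigr| \leq |g^{-1} g'| + |m - m'| .
\end{equation}
For $v \in \Gamma$, let~$i(v)$ be the element of $\{0, \dots, n\}$ closest to $d(v_{-r}, v) - r$, and put
\[
m(v) := b \cdot \max \bigl( 0, \, 2n - d(v_0, v) \bigr), \qquad \varphi(v) := a_{i(v)}|_{m(v)} .
\]
Property~(ii) is immediate. Along an edge, $i(v)$ changes by at most~$1$ and~$m(v)$ by at most~$b$, so~(iii) follows from~\eqref{prefix}.

For $0 \leq j \leq n$, we have $i(v_j) = j$ and $m(v_j) \geq bn \geq |a_j|$, whence $\varphi(v_j) = a_j$. For all other~$j$ with $|j| \leq r$, we have $i(v_j) \in \{0, n\}$ and thus $\varphi(v_j) = 1$. The remaining vertices of~$C$ are covered by~(ii). This proves~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{islands}]
Let a finite set $W \sub F \times F$ be given, and let $b \geq 1$ bound the lengths of both coordinates of all its elements. Put
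\[
\Omega := \bigl\{ (g, g', z) \in F \times F \times \Z \colon |g|, |g'| \leq 2b, \ |z| \leq 1 \bigr\} .
\]
We call $(g,g')$ the \emph{value} and~$z$ the \emph{slope} of such a triple.

Our alphabet is $A := \Omega^S \times (S \cup \{\bot\})$. The symbol at a vertex~$v$ specifies a label $\omega(v, vs) \in \Omega$ for every $s \in S$, and either an \emph{arrow} from~$v$ to one neighbour~$vs$ or, in the case of~$\bot$, no arrow. The value of an arrow from~$v$ to~$u$ is that of $\omega(v,u)$. The blank symbol has trivial labels and no arrow. A configuration is correct at~$v$ if the following conditions hold.
\begin{enumerate}[(a)]
\item We have $\omega(u,v) = \omega(v,u)^{-1}$ for every neighbour~$u$ of~$v$. The product of the labels around any cycle of length at most~$p$ through~$v$, read from~$v$, is trivial.
\item The number of arrows ending at~$v$ equals the number starting at~$v$.
\item If an arrow starts at~$v$, its value lies in $W \cup \{1\}$.
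\item If~$v$ is non-blank, then $\omega(v,u)$ has slope~$1$ for some neighbour~$u$, or an arrow with value in~$W$ starts at~$v$.
\end{enumerate}
These conditions involve only~$N_p(v)$ and hold for the all-blank pattern. They define a tiling system of radius~$p$ which is computable from~$W$. By Theorem~\ref{icp}, it suffices to show that this system has an island if and only if some non-empty product of elements of~$W$ is trivial.

Suppose first that there is an island. By~(a), Lemma~\ref{parity} applies to each of the three coordinates of~$\omega$. We obtain maps $\Phi \colon \Gamma \to F \times F$ and $h \colon \Gamma \to \Z$ with
\begin{equation} \label{potential}
\omega(u,v) = \bigl( \Phi(u)^{-1} \Phi(v), \, h(v) - h(u) \bigr) \qquad \text{for every edge } uv.
\end{equation}
Among the finitely many non-blank vertices, choose~$v$ with~$h(v)$ maximum. If some $\omega(v,u)$ had slope~$1$, then $\omega(u,v)$ would be non-trivial, so~$u$ would be a non-blank vertex with $h(u) > h(v)$. Hence, by~(d), an arrow with value in~$W$ starts at~$v$.

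By~(b), the arrows define a permutation of the finite set of vertices at which they start. Following them from~$v$, we therefore return to~$v$. By~\eqref{potential}, the product of the values along this closed walk is trivial. By~(c), those factors which do not lie in~$W$ are equal to~$1$. Omitting them leaves a non-empty trivial product of elements of~$W$.

Suppose now that $w_1 \cdots w_n = 1$, where $n \geq 1$ and $w_1, \dots, w_n \in W$. Take~$C$ and $v_0 \dots v_n$ from Lemma~\ref{extend}, and apply the lemma to each of the two coordinates of the partial products $w_1 \cdots w_i$, for $0 \leq i \leq n$. Together, the two resulting maps form a map $\Phi \colon \Gamma \to F \times F$. Choose an integer $R \geq 2n$ with $V(C) \sub N_R(v_0)$ and let
\[
h(v) := \max \bigl( 0, \, R - d(v_0, v) \bigr).
\]
Define~$\omega$ by~\eqref{potential}. By~(iii), all labels lie in~$\Omega$. Place arrows on the edges of~$C$, oriented cyclically so that~$v_0$ points to~$v_1$.

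Conditions~(a) and~(b) hold by construction. By~(i), the arrow from~$v_{i-1}$ to~$v_i$ has value~$w_i$ for $1 \leq i \leq n$, and every other arrow has value~$1$. This gives~(c), as well as~(d) at~$v_0$. Every other vertex of~$N_R(v_0)$ satisfies~(d) because it has a neighbour closer to~$v_0$. Finally, by~(ii) and the choice of~$R$, all vertices outside~$N_R(v_0)$ are blank, whereas~$v_0$ is not. We have constructed an island.
\end{proof}

\section{Remarks}

The proof of Theorem~\ref{main} makes no assumption on the word problem, and the elements $t_1, \dots, t_m$ used by its automata depend only on the group. It also shows that the conclusion holds for every finitely generated group~$\Gamma$ which merely contains an almost finitely presented subgroup that is not virtually free. One lets the maps~$L_c$ of the subgroup act on each of its left cosets separately, and applies Lemma~\ref{compress} to~$\Gamma$ itself if~$\Gamma$ is not amenable.

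We have not settled the case $A = B$ for amenable groups. There, a counting argument on F\o{}lner sets shows that Lemma~\ref{compress} fails for every $k \geq 2$. Groups containing~$\Z^2$ are covered by Theorem~\ref{kari}, but our method gives nothing for the others. Nor does it apply to injectivity or to the domino problem. These concern infinite configurations, in which the arrows need not close up.

We close with the converse of Theorem~\ref{main}. It is a standard consequence of the following result.

\begin{theorem}[Muller and Schupp~\cite{MS}, see also~\cite{KL}] \label{mso}
The edge-labelled Cayley graph of a finitely generated virtually free group has a decidable monadic second-order theory.
\end{theorem}

\begin{corollary} \label{dichotomy}
For an almost finitely presented group~$\Gamma$, and in particular for a finitely presented one, the following are equivalent.
\begin{enumerate}[\rm (1)]
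\item $\Gamma$ is virtually free.
\item Surjectivity is decidable for cellular automata $A^\Gamma \to B^\Gamma$.
\item Pre-injectivity is decidable for cellular automata $A^\Gamma \to B^\Gamma$.
\end{enumerate}
If~$\Gamma$ is not amenable, the equivalence persists when {\rm(2)} and~{\rm(3)} are restricted to $A = B$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, each of (2) and~(3) implies~(1), and so do their restricted versions when~$\Gamma$ is not amenable.

Let~$\Gamma$ be virtually free. A configuration is a partition of~$\Gamma$ into finitely many sets. From the description of an automaton~$\tau$, we can thus compute a monadic second-order formula expressing $\tau(x) = y$, and hence a sentence expressing that~$\tau$ is surjective.

For pre-injectivity, we must also express that a set of vertices is finite. Since~$G$ is connected and locally finite, a set is finite if and only if it lies in a connected set of vertices that contains no induced ray. A set induces a ray if and only if it is connected, one of its vertices has exactly one neighbour in it, and all others have exactly two. These are monadic second-order conditions, so Theorem~\ref{mso} yields (2) and~(3).
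\end{proof}

\end{document}
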